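# An elementary proof that quadratic Hamiltonian two-saddle loops have cyclicity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilov and Iliev proved that at most three limit cycles bifurcate from a non-degenerate two-saddle loop of a quadratic Hamiltonian system under arbitrary quadratic perturbations. They conjectured that the exact bound is two. We give a short real-variable proof of their theorem, and it yields the bound two. The perturbed system is written exactly as a Liénard equation with damping $\alpha+\beta x+\gamma/x$, and the integrals of the damping along two orbits are compared.

## 1. Introduction

A *quadratic field* is a planar polynomial vector field of degree at most two. Such fields form a space $\mathbb R^{12}$. A *non-degenerate two-saddle loop* $\Gamma$ of a field $X_0$ consists of two hyperbolic saddles and two orbits, one going from each saddle to the other. The *cyclicity* of $\Gamma$ is the maximal number of limit cycles that quadratic fields arbitrarily close to $X_0$ can have in an arbitrarily small neighbourhood of $\Gamma$.

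**Previous results.** Let $X_0$ be quadratic and Hamiltonian. Żołądek [11] obtained the bound two for the zeros of the Melnikov functions near $\Gamma$. This does not bound the cyclicity, because a two-saddle loop can produce "alien" limit cycles that correspond to no such zero [2, 4]. Li and Roussarie [8] found the cyclicity for a restricted class of perturbations. See [6, §1] for this history.

For arbitrary quadratic perturbations, the best result I know is that of Gavrilov and Iliev [6, Theorem 1]: the cyclicity is at most three. They gave an example with two cycles and conjectured that two is the exact bound. I know of no proof of their theorem other than the original one. It uses:

- Hironaka's theorem, to make the Bautin ideal principal;
- Iliev's computation of the Melnikov functions of all orders [7];
- a Picard–Fuchs system;
- Gavrilov's theory of complex Dulac maps [5], with the argument principle applied in four cases.

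Recently Cao, Chen and Tang [1, §12.4.9] applied Liénard criteria to a particular perturbation direction. They noted that the general problem would also require control of the saddle boundary.

**Theorem.** *Let $\Gamma$ be a non-degenerate two-saddle loop of a quadratic Hamiltonian field $X_0$. There are neighbourhoods $U$ of $\Gamma$ in $\mathbb R^2$ and $\mathcal V$ of $X_0$ in $\mathbb R^{12}$ such that every $X\in\mathcal V$ has at most two limit cycles in $U$. The bound is attained for every such loop, so the cyclicity of $\Gamma$ is exactly two.*

**What is new.** The theorem contains [6, Theorem 1] and proves the conjecture of [6] for the loop. The parts of that conjecture about the closed period annulus and the whole plane are not considered here.

The proof of the upper bound, in Sections 2 and 3, uses none of the tools listed above and no asymptotic expansion. Beyond calculus, it needs only smooth dependence on initial data and parameters, the index of a closed orbit, the Poincaré–Bendixson theorem, and the formula for the derivative of a return map. Section 4 proves sharpness and is not needed for the upper bound.

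Two ideas are classical. The reduction of quadratic systems to Liénard equations was developed by Cherkas and others; see [3, 9]. The comparison of divergence integrals through the monotonicity of $f/g$, in Step 4(a) below, comes from Zhang Zhifen's uniqueness theorem [10]. We prove what we need of both.

## 2. Reduction to a Liénard equation

### The loop

We may make affine changes of coordinates and multiply time by a nonzero constant. Place the saddles at $(0,\pm1)$, and choose the Hamiltonian $H$ to vanish on $\Gamma$.

The polynomial $H(0,y)$ has degree at most three and two double roots. Hence $H=xG(x,y)$ with $\deg G\le2$. Since $(0,\pm1)$ are non-degenerate critical points of $H$, the polynomial $G(0,y)$ is a nonzero multiple of $y^2-1$. A shear $y\mapsto y+\mathrm{const}\cdot x$ removes the $xy$ term of $G$. After rescaling time, $H=\frac12x\,(y^2-R(x))$ with $\deg R\le 2$ and $R(0)=1$. Thus

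$$X_0:\qquad \dot x=xy,\qquad \dot y=q_0(x)-\tfrac12y^2,\qquad q_0=\tfrac12(xR)'. \tag{1}$$

The unstable separatrices of $(0,-1)$ lie on $x=0$, so one connection of $\Gamma$ is the segment between the saddles. The other is an arc of the conic $y^2=R(x)$. It crosses $y=0$ at a zero of $R$, which is simple because the arc contains no equilibrium. Multiplying $x$ by a nonzero constant, we put this zero at $x=1$. Then $R>0$ on $[0,1)$ and

$$\Gamma=\partial D,\qquad D=\{0<x<1,\ y^2<R(x)\}.$$

Since $\deg q_0\le2$ and $q_0(0)=\frac12>0>q_0(1)$, the polynomial $q_0$ has exactly one zero in $(0,1)$, and it is simple. So the only equilibria in $\overline D$ are the two saddles and one non-degenerate centre.

### Nearby fields

**Lemma 1.** *Every quadratic field $X$ near $X_0$ is affinely equivalent to*

$$\dot x=xy-\mu,\qquad \dot y=q(x)+(\alpha+\beta x)y-ky^2,\qquad \deg q\le2. \tag{2}$$

*As $X\to X_0$, the change of coordinates tends to the identity, $q\to q_0$, $k\to\frac12$, and $\alpha,\beta,\mu\to0$.*

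*Proof.* Let $(P_2,Q_2)$ be the homogeneous quadratic part of $X$. If $x-sy$ is taken as the new $x$, the coefficient of $y^2$ in $\dot x$ becomes $P_2(s,1)-sQ_2(s,1)$. For $X_0$ this is $\frac32s+O(s^3)$. By the implicit function theorem it vanishes for some $s=s(X)\to0$.

The coefficient of $xy$ in $\dot x$ is near $1$, so a small translation of $x$ removes the term in $y$. Now $\dot x=x\,\ell(x,y)-\mu$, where $\ell$ is an affine function close to $y$. Take $\ell$ as the new $y$. The second equation in (2) is just a general quadratic polynomial. ∎

On the half-plane $x>0$ we use the coordinates

$$z=\frac{x^k}{k},\qquad p=x^k\Big(y-\frac\mu x\Big),\qquad\text{so that}\quad dz\,dp=x^{2k-1}\,dx\,dy.$$

We continue to write functions of $z$ in terms of $x$.

**Lemma 2.** *On $x>0$, system (2) becomes*

$$\dot z=p,\qquad \dot p=g(x)+f(x)\,p, \tag{3}$$

*where, with $\gamma=(1-2k)\mu$,*

$$f(x)=\alpha+\beta x+\frac\gamma x,\qquad g(x)=x^k\Big(q(x)+\beta\mu+\frac{\alpha\mu}{x}-\frac{k\mu^2}{x^2}\Big).$$

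*There is $\delta_0\in(0,1)$ such that $g$ is increasing on $(0,\delta_0]$ for all $X$ near $X_0$.*

*Proof.* Put $w=\mu/x$ and $v=y-w$. Then $\dot x=xv$, $\dot w=-wv$ and $p=x^kv=\dot z$. Therefore

$$\begin{aligned}x^{-k}\dot p&=kv^2+wv+q+(\alpha+\beta x)(v+w)-k(v+w)^2\\&=(q+\beta\mu+\alpha w-kw^2)+\big(\alpha+\beta x+(1-2k)w\big)v,\end{aligned}$$

which is (3). Next, minimising over $w$ gives

$$\begin{aligned}x^{1-k}g'(x)&=k(q+\beta\mu)+xq'+(k-1)\alpha w+k(2-k)w^2\\&\ge k(q+\beta\mu)+xq'-\frac{(k-1)^2\alpha^2}{4k(2-k)}.\end{aligned}$$

The last expression is continuous in $(x,X)$ and equals $\frac14$ at $(0,X_0)$. ∎

The divergence of (3) is $f$.

## 3. At most two limit cycles

Suppose the upper bound fails. Then there are fields $X_n\to X_0$ of the form (2), each with three limit cycles in a neighbourhood of $\Gamma$ whose width tends to $0$. We omit the index $n$. Limits are taken as $n\to\infty$, assertions are meant for large $n$, and we pass to subsequences freely.

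### Step 1. An invariant annulus

The regions enclosed by the cycles lie in an arbitrarily small neighbourhood of $\overline D$. In that neighbourhood $X$ has exactly three equilibria: two saddles, and a point $C$ of index $+1$ near the centre. The indices inside a closed orbit sum to $1$, so each cycle surrounds $C$ and neither saddle. In particular, the cycles are nested.

On the line $x=0$ we have $\dot x=-\mu$. This line is therefore either invariant or crossed in only one direction, and no closed orbit meets it. Hence the cycles lie in $x>0$.

Let $\Omega$ be the interior of the innermost cycle. Let $A$ be the closed annulus between the innermost and outermost cycles. Then $A$ is compact, invariant, free of equilibria, and contained in $x>0$. Since the cycles approach $\Gamma$ and surround $C$, every compact subset of $D$ eventually lies in $\Omega$, and $A$ eventually lies in any given neighbourhood of $\Gamma$.

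If $f\equiv0$, then (3) is Hamiltonian and has no limit cycle. So $\varepsilon=|\alpha|+|\beta|+|\gamma|>0$, and we may assume that, coefficient by coefficient,

$$\hat f:=f/\varepsilon\ \longrightarrow\ \varphi(x)=a+bx+\frac cx,\qquad |a|+|b|+|c|=1.$$

The substitution $(y,t)\mapsto(-y,-t)$ preserves $X_0$, $\Gamma$ and the form (2). It changes the signs of $\alpha,\beta,\mu$, and hence that of $f$. We may therefore assume that $\varphi<0$ for small $x>0$. Fix $\delta\in(0,\delta_0]$ and $m>0$, independent of $n$, such that

$$\varphi(x)\le -mx\qquad(0<x\le\delta). \tag{4}$$

### Step 2. Two turns with zero divergence integral

By the Poincaré–Bendixson theorem, every orbit in $A$ is closed or tends to a closed orbit in $A$. A closed orbit in $A$ surrounds $C$, and hence all of $\Omega$. So every orbit in $A$ keeps visiting both sides of the line $x=\delta$.

The crossings occur near the points $(\delta,\pm\sqrt{R(\delta)})$ and are transversal. A closed orbit meets a transversal at most once. Thus $A\cap\{x=\delta\}$ consists of two segments: $\Sigma^-$, where $p<0$, and $\Sigma^+$, where $p>0$. The return map $\Pi:\Sigma^-\to\Sigma^-$ is well defined and smooth.

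Call the orbit arc from a point of $\Sigma^-$ to its first return a *turn*. Parametrise $\Sigma^-$ by $E=p^2/2$. Since $dE=p\,dp$ is the flux of (3) through the section, the standard formula for the derivative of a return map reads

$$\Pi'(E)=\exp\int_\sigma f\,dt,$$

where $\sigma$ is the turn starting at $E$. The map $\Pi$ has three fixed points. By Rolle's theorem there are turns $\sigma_1,\sigma_2$, starting at $E_1<E_2$, such that

$$\int_{\sigma_1}\hat f\,dt=\int_{\sigma_2}\hat f\,dt=0. \tag{5}$$

We shall show that the second integral is larger than the first. Each turn consists of a *left arc* in $x\le\delta$, followed by a *right arc* in $x\ge\delta$.

**Right arcs.** These converge to $\Gamma\cap\{x\ge\delta\}$, a compact regular orbit arc of $X_0$ that is transversal to $x=\delta$ at both ends. Near this arc, the time integrals of $1$, $x$ and $1/x$ depend smoothly on the initial point and on the coefficients of (2). Hence:

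> **(R)** The integral $\int\hat f\,dt$ over a right arc is bounded uniformly in $n$. It is a Lipschitz function of the initial value of $p^2/2$ on $\Sigma^+$, with a constant $L$ independent of $n$.

**Left arcs.** Along the left arc of $\sigma_i$, the coordinate $x$ decreases until $p$ first vanishes, say at $x=x_i$. There $\dot p=g(x_i)\ge0$, and equality is excluded because $A$ contains no equilibrium. By Lemma 2,

$$g>0\quad\text{on }[x_i,\delta]. \tag{6}$$

So $p$ becomes positive and cannot vanish again before $x=\delta$. The left arc therefore consists of two graphs over $[x_i,\delta]$: a lower graph $p=p_i^-(x)\le0$ and an upper graph $p=p_i^+(x)\ge0$.

The two left arcs start at different points, so they are disjoint. The lower graph of $\sigma_2$ starts below that of $\sigma_1$ and stays below it. Hence $x_2<x_1$. The upper graph of $\sigma_2$ is then above that of $\sigma_1$ at $x_1$, and stays above it. Thus

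$$p_2^-<p_1^-<0<p_1^+<p_2^+\quad\text{on }(x_1,\delta]. \tag{7}$$

Finally, since $A$ shrinks to $\Gamma$,

$$x_i\to0,\qquad p_i^+(x)\to\sqrt{xR(x)}\quad\text{for each }x\in(0,\delta]. \tag{8}$$

### Step 3. The sign of $f$

**Lemma 3.** *There is $r\in(x_1,\delta)$, with $r\to0$, such that $f$ is positive and decreasing on $(0,r)$ and negative on $(r,\delta]$.*

*Proof.* We first show that $f(u)>0$ for some $u\in[x_1,\delta]$. Suppose instead that, along a subsequence, $f\le0$ on the left arc of $\sigma_1$.

- If $a=c=0$, then $\varphi=-x$. So $f<0$ on the right arc, contradicting (5).
- Otherwise $|\varphi|$ is bounded away from $0$ on $(0,\delta]$. On the upper graph, $dt=x^{k-1}dx/p_1^+$. By (8) and Fatou's lemma,
$$\liminf\int_{\text{left arc}}(-\hat f)\,dt\ \ge\ \int_0^\delta\frac{|\varphi(x)|}{x\sqrt{R(x)}}\,dx=\infty.$$
This contradicts (5) and (R).

So $u$ exists. Since $\hat f\to\varphi<0$ locally uniformly on $(0,\delta]$, we have $u\to0$. Passing to the limit in $u\hat f(u)>0$ gives $c\ge0$. By (4), it follows that $c=0$ and $a\le0$.

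Next we show that $\gamma>0$. Otherwise, along a subsequence, $\hat f\le(\alpha+\beta x)/\varepsilon$. Evaluating at $u$ gives $a\ge0$, so $a=0$ and $b=-1$. Since $\partial\Omega$ is a closed orbit of (3), Green's theorem and dominated convergence give

$$0=\iint_\Omega\hat f\,dz\,dp\ \le\ \iint_\Omega\frac{\alpha+\beta x}{\varepsilon}\,x^{2k-1}\,dx\,dy\ \longrightarrow\ -\iint_Dx\,dx\,dy<0,$$

a contradiction.

Hence $\gamma>0$, and $f$ is a convex function of $x>0$. Since $f(u)>0>f(\delta)$, it has a zero $r\in(u,\delta)$. Convexity gives the stated signs and monotonicity. Also $r\to0$, for the same reason that $u\to0$. ∎

### Step 4. Comparison of the two turns

Cut each turn into four pieces:

- (a) the cap in $x\le r$;
- (b) the lower graph over $[r,\delta]$;
- (c) the upper graph over $[r,\delta]$;
- (d) the right arc.

For each piece, subtract the integral $\int\hat f\,dt$ along $\sigma_1$ from the one along $\sigma_2$. Call the differences $I_a,I_b,I_c,I_d$. By (5), their sum is $0$. Put

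$$\Delta=\tfrac12\big(p_2^+(\delta)^2-p_1^+(\delta)^2\big)>0.$$

**(a) $I_a\ge0$.** Let $F$ be the primitive of $f\,dz$ that vanishes at $x=r$, and put $Y=p-F$. By (3) and (6), $\dot Y=g>0$ on both caps. So in the coordinates $(x,Y)$, the cap of $\sigma_i$ is a graph $x=\xi_i(Y)$ over the interval $T_i=[p_i^-(r),p_i^+(r)]$.

By (7), $T_1$ lies in the interior of $T_2$. At the ends of $T_1$ we have $\xi_2<r=\xi_1$. The caps are disjoint, so $\xi_2<\xi_1$ throughout $T_1$. By Lemmas 2 and 3 and by (6), the function $\hat f/g$ is non-negative and decreasing on $[x_2,r]$. Therefore

$$I_a=\int_{T_2}\frac{\hat f}{g}\big(\xi_2(Y)\big)\,dY-\int_{T_1}\frac{\hat f}{g}\big(\xi_1(Y)\big)\,dY\ \ge\ 0.$$

**(b) $I_b\ge0$.** Here $\hat f\le0$ and $|p_2^-|>|p_1^-|$, so

$$I_b=\int_r^\delta|\hat f|\Big(\frac1{|p_1^-|}-\frac1{|p_2^-|}\Big)x^{k-1}\,dx\ \ge\ 0.$$

**(c) $I_c/\Delta\to+\infty$.** Write $p_i=p_i^+$. By (3), $\frac{d}{dz}(p_i^2/2)=g+fp_i$. Hence, for $r\le x\le\delta$,

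$$\frac{d}{dz}\,\frac{p_2^2-p_1^2}{2}=f\cdot(p_2-p_1)\le0.$$

It follows that $p_2^2-p_1^2\ge2\Delta$ on this interval, and so

$$\frac1{p_1}-\frac1{p_2}=\frac{p_2^2-p_1^2}{p_1p_2(p_1+p_2)}\ \ge\ \frac{\Delta}{p_2^3}.$$

Consequently

$$I_c=\int_r^\delta|\hat f|\Big(\frac1{p_1}-\frac1{p_2}\Big)x^{k-1}\,dx\ \ge\ \Delta\int_r^\delta\frac{|\hat f|\,x^{k-1}}{p_2^3}\,dx.$$

Since $r\to0$, Fatou's lemma together with (8) and (4) gives

$$\liminf\frac{I_c}{\Delta}\ \ge\ \int_0^\delta\frac{|\varphi(x)|}{x^2R(x)^{3/2}}\,dx\ \ge\ m\int_0^\delta\frac{dx}{x\,R(x)^{3/2}}=\infty.$$

**(d) $I_d\ge-L\Delta$.** The initial values of $p^2/2$ on the two right arcs differ by $\Delta$, so this is (R).

Adding the four estimates, we obtain

$$0=I_a+I_b+I_c+I_d\ \ge\ I_c-L\Delta\ >\ 0$$

for large $n$. This contradiction proves the upper bound. ∎

## 4. Two limit cycles occur

This is the usual first-order perturbation argument. The domain $D$, with the centre removed, is filled by ovals $O_h\subset\{H=h\}$, which tend to $\Gamma$ as $h\uparrow0$. Let $D_h$ be the interior of $O_h$. For $\varphi=a+bx+c/x$, put

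$$M_\varphi(h)=\iint_{D_h}\varphi\,dx\,dy,\qquad\text{so that}\qquad M_\varphi'(h)=\oint_{O_h}\varphi\,dt.$$

If $\varphi\not\equiv0$, then $M_\varphi'(h)\neq0$ for $h$ near $0$. This is clear when $\varphi=bx$. Otherwise $\varphi$ has a fixed sign and is bounded away from zero on some interval $(0,\delta]$. The time that $O_h$ spends in $x\le\delta$ tends to infinity, while the rest of the integral stays bounded.

Hence $M_1$, $M_x$ and $M_{1/x}$ are linearly independent on every interval $(-\eta,0)$. We can therefore choose $h_1<h_2<h_3$ arbitrarily close to $0$, and then $\varphi$, such that the three numbers $M_\varphi(h_i)$ have signs $+,-,+$.

In (2), take $q=q_0$, take $k\ne\frac12$ close to $\frac12$, and set

$$(\alpha,\beta,\mu)=\varepsilon\Big(a,\ b,\ \frac{c}{1-2k}\Big).$$

Then $f=\varepsilon\varphi$, and $g=x^kq_0+O(\varepsilon^2)$ on compact subsets of $x>0$. For $\varepsilon=0$, system (3) is Hamiltonian, with energy $p^2/2-\int x^kq_0\,dz$. If $k$ is close enough to $\frac12$, it has an annulus of closed orbits containing three ovals close to the $O_{h_i}$. The integrals $\iint\varphi\,dz\,dp$ over their interiors still have signs $+,-,+$.

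Fix such a $k$ and let $\varepsilon\to0$. The change of energy in one revolution, starting on one of these ovals, is

$$\varepsilon\oint\varphi\,p\,dz+O(\varepsilon^2)=\varepsilon\iint\varphi\,dz\,dp+O(\varepsilon^2).$$

So for small $\varepsilon\neq0$ the displacement function changes sign twice. It is analytic, so its zeros are isolated, and we obtain two limit cycles. They can be made arbitrarily close to $\Gamma$, with the field arbitrarily close to $X_0$. This completes the proof of the theorem. ∎
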